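# Exact weak-coupling boundary of the rashbon-BEC regime in an ultracold Fermi gas with a spherical spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where rashbons dominate the superfluid transition of a weakly attractive Fermi gas with the spin-orbit coupling $\lambda\,\mathbf p\cdot\boldsymbol\sigma$. We work at temperatures far below the rashbon binding energy. Starting from the many-body Hamiltonian, we prove that the weak-coupling pressure, including the response to a pair source, is that of an ideal mixture of atoms and bosons of mass $6m$. This gives an asymptotically exact equation for $T_c$. The fraction of atoms bound at $T_c$ tends to $\min\{1,(\lambda/\lambda_*)^6\}$, where
$$\lambda_*\simeq0.52\,v_F\,(k_F|a_s|)^{-1/2}\left[\ln(1/k_F|a_s|)\right]^{1/4}.$$
The criteria previously used to identify the rashbon-BEC regime are already met for $\lambda/v_F\gg(k_F|a_s|)^{-1/4}$. Between these two scales, almost all atoms are unbound at $T_c$.

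## 1 Introduction

A spherical spin-orbit coupling binds two fermions at arbitrarily weak $s$-wave attraction [1]. Increasing this coupling therefore drives a crossover from a BCS superfluid to a Bose–Einstein condensate (BEC) of these bound states, called rashbons [2]. Their binding energy and mass are known, and the mass has been used to estimate $T_c$ [3,4].

At finite temperature, the crossover has been studied with approximate fluctuation theories. Yamaguchi, Inotani and Ohashi [5] used the Nozières–Schmitt-Rink (NSR) theory [6]. They identified the rashbon-BEC regime by three conditions at $T_c$:

- the chemical potential $\tilde\mu$, measured from the band bottom, is negative;
- $T_c<2|\tilde\mu|$;
- the pair mass exceeds $1.02\times2m$.

Vyasanakere and Shenoy [7] argued that Gaussian fluctuations are insufficient and added an approximate correction. Recently, Okajima *et al.* [8] found within NSR, at moderate coupling, that stable rashbons take over soon after $\tilde\mu$ turns negative. None of these calculations controls the terms it omits. Rigorous ground-state results have recently been obtained without spin-orbit coupling [9], but they do not address this question.

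In this paper, we solve the problem in the weak-coupling limit, keeping all many-body correlations. Our equation for $T_c$ has the form suggested by the free-atom and bound-state terms of the number equation in Refs. [7,8]. We prove that it is asymptotically exact, and we derive from it a different boundary for the rashbon-BEC regime. The closest rigorous precedents are the derivations of Saha's ionization equilibrium for Coulomb gases [10–12]. Those concern classical mixtures with fixed binding energies. Here the molecules are Bose degenerate, and their binding energy vanishes in the limit. We use units with $\hbar=k_B=1$.

## 2 Formulation

### 2.1 Model and equation of state

On a periodic cube of side $L$, we consider

$$H=\int\psi^\dagger\Big[\frac{\mathbf p^2}{2m}+\lambda\mathbf p\cdot\boldsymbol\sigma+\frac{m\lambda^2}{2}-\tilde\mu\Big]\psi-U\int P^\dagger P-j\int(\Phi+\Phi^\dagger).\tag{1}$$

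Here $P(\mathbf r)=\psi_\downarrow(\chi_{\mathbf r})\psi_\uparrow(\chi_{\mathbf r})$ and $\psi_\sigma(\chi_{\mathbf r})=\int\chi(\mathbf r'-\mathbf r)\psi_\sigma(\mathbf r')\,d\mathbf r'$. The function $\chi$ supplies the momentum cutoff. It is real, smooth, radial and compactly supported, with $\hat\chi=1$ at $|\mathbf p|=0$ and at $|\mathbf p|=m\lambda$.

At weak coupling the scattering length is $a_s=-mU/4\pi$. We define

$$\varepsilon=m\lambda|a_s|,\qquad E_b=m\lambda^2\varepsilon^2,\qquad t=\frac{2T}{E_b},\qquad \tilde\mu=-\frac{E_b}{2}-xT .$$

$E_b$ is the weak-coupling rashbon binding energy [1,4]. The source $j\ge0$ couples to $\Phi=(U/2E_b)^{1/2}P$. With this normalization, $\langle\Phi^\dagger\Phi\rangle=-\partial\Omega/\partial E_b$ is the rashbon density, where $\Omega$ is the grand potential per volume and $E_b$ is varied through the interaction term.

We also introduce an atomic and a bosonic density scale,

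$$n_A=\frac{(m\lambda)^2}{2\pi^2}\sqrt{2\pi mT}\,e^{-E_b/2T},\qquad n_R=\Big(\frac{3mT}{\pi}\Big)^{3/2},$$

and the functions $g_\nu(z)=\sum_{k\ge1}z^k/k^\nu$. The pressure is $\mathcal P=\lim_{L\to\infty} TL^{-3}\ln{\rm Tr}\,e^{-H/T}$. Our bounds hold for both the upper and the lower limit.

**Theorem.** *There is $\gamma_0>0$ with the following property. Fix $m,\lambda,\chi$. Let $\varepsilon\to0$ and $t\to0$ with $t\ge\varepsilon^{\gamma_0}$. Let $x\to x_0\in(0,\infty)$, and let $j^2/T^2=O((m\lambda)^3\varepsilon t^4)$. Then*

$$\frac{\mathcal P}{T}=(1+o(1))\Big[n_Ae^{-x}+n_R\,g_{5/2}(e^{-2x})+\frac{j^2}{2xT^2}\Big].\tag{2}$$

The rest of this section proves Eq. (2). We set $2m=m\lambda=1$ and write $\kappa=\varepsilon$, so that

$$U=8\pi\kappa,\qquad E_b=2\kappa^2,\qquad T=t\kappa^2 .$$

Let $K$ be the kinetic energy with dispersion $\xi=(|\mathbf p|\mp1)^2+\kappa^2$. Let $N$ be the particle number and $\mathcal V=\int P^\dagger P$. At $j=0$ we then have $H=K+xTN-U\mathcal V$.

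Constants $C$ may change from line to line. Exponents of $t$ are absolute constants, and $\gamma_0$ is chosen so that each of the finitely many products $\kappa^ct^{-C}$ with $c>0$ below tends to zero. All states are even under fermion parity.

We first treat a periodic box of side $\ell=(1+o(1))/(\kappa t^2)$ and volume $V$. Fourier components are $B_{\mathbf q}=V^{-1/2}\int e^{-i\mathbf q\cdot\mathbf r}B(\mathbf r)\,d\mathbf r$.

**Proposition.** *Let $u=U(1+O(t^2))$, $y\to y_0\in[0,x_0/2)$ and $u_{\mathbf q}=u+yUt\,\delta_{\mathbf q0}$. The partition function $Z_\ell$ of $K+xTN-\sum_{\mathbf q}u_{\mathbf q}P_{\mathbf q}^\dagger P_{\mathbf q}$ satisfies*

$$\ln Z_\ell=(1+o(1))\,V\big[n_Ae^{-x}+n_Rg_{5/2}(e^{-2x})\big].\tag{3}$$

The parameter $y$ will be used to control the source term.

### 2.2 Reduction to a momentum shell

Let $\mathcal S$ be the set of lower-helicity modes with $||\mathbf p|-1|\le\Lambda_0=\kappa/t^2$. Split each smeared field into a shell part $\psi^{\mathcal S}$ and an outer part $\psi^{o}$, and put $P'=P-P^{\mathcal S}$. Norms $\|B\Psi\|$ refer to a purification $\Psi$ of the state.

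We have $\|\psi^{\mathcal S}_\sigma\|^2\le C\Lambda_0$, and $\xi\ge\Lambda_0^2$ outside the shell. The mixed terms of $P'$ therefore contribute at most $C\langle K_{\rm out}\rangle/\Lambda_0$ to $\int\|P'\Psi\|^2$.

For the remaining term, let $\psi^\tau$ be $\psi^o$ with the multiplier $e^{-\tau\xi}$ inserted. Then $\psi^o_\downarrow\psi^o_\uparrow=-\int_0^\infty\partial_\tau(\psi^\tau_\downarrow\psi^\tau_\uparrow)\,d\tau$. Bound the undifferentiated field by its norm and apply the Schwarz inequality in $\tau$. This gives

$$\int\|\psi^o_\downarrow\psi^o_\uparrow\Psi\|^2\le C\Big(\frac1V\sum_{\rm out}\frac{\hat\chi^2}{\xi}\Big)\langle K_{\rm out}\rangle\le\frac{C}{\Lambda_0}\langle K_{\rm out}\rangle .$$

Since $U/\Lambda_0=8\pi t^2$, it follows that

$$\sum u_{\mathbf q}P_{\mathbf q}^\dagger P_{\mathbf q}\le(1+Ct^2)\sum u_{\mathbf q}P^{\mathcal S\dagger}_{\mathbf q}P^{\mathcal S}_{\mathbf q}+\tfrac12K_{\rm out}.$$

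The outer modes now contribute $\ln{\rm Tr}\,e^{-K_{\rm out}/2T}=o(Vn_A)$, because $\Lambda_0^2/T=t^{-5}$. Conversely, compressing the Hamiltonian to the shell can only lower the partition function. It thus suffices to prove Eq. (3) for the shell partition function $Z_{\mathcal S}$. Until Sec. 2.5 all fields are shell fields, and we drop the superscript.

In terms of the mode operators $c_{\mathbf p}$,

$$P_{\mathbf q}=\frac1{2\sqrt V}\sum_{\mathbf p+\mathbf p'=\mathbf q}a(\mathbf p,\mathbf p')c_{\mathbf p}c_{\mathbf p'},\qquad |a|^2=(1+O(\Lambda_0))\frac{1-\hat{\mathbf p}\cdot\hat{\mathbf p}'}{2},$$

with $a$ antisymmetric. We need two elementary estimates:

$$\frac1V\sum_{\mathcal S}\frac1{4(\xi_{\mathbf p}+xT)}=\frac{1-xt/2+O(t^2)}U,\tag{4}$$

$$w(\mathbf q):=\frac{\#\{\mathbf p\in\mathcal S:\mathbf p-\mathbf q\in\mathcal S\}}V\le\frac{C\Lambda_0^2}{\Lambda_0+|\mathbf q|}.\tag{5}$$

Equation (4) is a Riemann sum for $\int dk/[8\pi^2(k^2+\kappa^2+xT)]$. Its relative errors, $\kappa/\Lambda_0$ and $1/\kappa\ell$, are both $O(t^2)$. Equation (5) follows from the bipolar volume element $2\pi r_1r_2\,dr_1dr_2/|\mathbf q|$.

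### 2.3 A bound for all particle numbers

We first show that dense, strongly correlated configurations cannot dominate $Z_{\mathcal S}$.

Put $R_\downarrow=\psi_\downarrow^\dagger\psi_\uparrow$ and $R_\uparrow=-\psi_\downarrow^\dagger\psi_\downarrow$. Let $A_i$ run over the real and imaginary parts of $P_{\mathbf q}$, $R_{\uparrow\mathbf q}$ and $R_{\downarrow\mathbf q}$ with $|\mathbf q|\le\Lambda_1=\kappa t^{-10}$. There are at most $t^{-C}$ such operators. Write $D=\sum_i{\rm Var}\,A_i$ and $n(\mathbf r)=\sum_\sigma\langle\psi_\sigma^\dagger\psi_\sigma\rangle$.

**Lemma 1.** *In every state,*

$$\langle\mathcal V\rangle\le\int\Big(|\langle P\rangle|^2+\frac{n^2}4\Big)+C\langle N\rangle^{1/2}\big[\kappa^2t^4\langle N\rangle+\Lambda_0D\big]^{1/2}.\tag{6}$$

*Proof.* We use the anticommutator of cubic operators, a device exploited by Christiansen [13], who traces it to Bell. With $\delta B=B-\langle B\rangle$, define

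$$W=\psi_\downarrow^\dagger\,\delta P+\sum_a\langle R_a\rangle\psi_a .$$

Then

$$\langle P^\dagger P\rangle=|\langle P\rangle|^2+n_\uparrow n_\downarrow-|\langle R_\downarrow\rangle|^2+\langle\psi_\uparrow^\dagger W\rangle .$$

Since $n_\uparrow n_\downarrow\le n^2/4$, only the last term needs an estimate.

Write $\int\psi^\dagger_\uparrow W=\sum_{\mathcal S}c_{\mathbf p}^\dagger W_{\mathbf p}$ and $G_{ab}(\mathbf r-\mathbf r')=\{\psi_a(\mathbf r),\psi_b^\dagger(\mathbf r')\}$. The Schwarz inequality and $W_{\mathbf p}^\dagger W_{\mathbf p}\le\{W_{\mathbf p}^\dagger,W_{\mathbf p}\}$ give

$$\Big|\int\langle\psi_\uparrow^\dagger W\rangle\Big|^2\le\langle N\rangle\iint G_{\uparrow\uparrow}(\mathbf r-\mathbf r')\,\langle\{W^\dagger(\mathbf r),W(\mathbf r')\}\rangle .\tag{7}$$

Let primes denote operators at $\mathbf r'$, and put $G'=G(\mathbf r'-\mathbf r)$. The anticommutation relations give

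$$\{\psi_\downarrow'^\dagger P',\psi_b^\dagger\}=-\sum_aG'_{ab}R'_a,\qquad \psi_\downarrow'^\dagger[P',P^\dagger]\psi_\downarrow=\sum_{ab}G'_{ab}R'_aR_b^\dagger-\det G'\,\psi_\downarrow'^\dagger\psi_\downarrow .$$

Combining these, we obtain the exact identity

$$\{W^\dagger,W'\}=G_{\downarrow\downarrow}(\mathbf r-\mathbf r')\,\delta P^\dagger\delta P'+\sum_{ab}G'_{ab}\,\delta R'_a\,\delta R_b^\dagger-\det G'\,\psi_\downarrow'^\dagger\psi_\downarrow .\tag{8}$$

The Fourier transform of a product of two entries of $G$ is bounded by $Cw(\mathbf q)$. The first two terms of Eq. (8) therefore contribute to the double integral in Eq. (7) at most

$$C\sum_{\mathbf q}w(\mathbf q)\Big\langle\delta P_{\mathbf q}^\dagger\delta P_{\mathbf q}+\sum_a\delta R_{a\mathbf q}\delta R_{a\mathbf q}^\dagger\Big\rangle .$$

Momenta $|\mathbf q|\le\Lambda_1$ give at most $C\Lambda_0D$. For the other momenta, use Eq. (5) and $\int\langle P^\dagger P+\sum_aR_aR_a^\dagger\rangle\le C\Lambda_0\langle N\rangle$. They give at most $C(\Lambda_0^3/\Lambda_1)\langle N\rangle=C\kappa^2t^4\langle N\rangle$.

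The last term of Eq. (8) contributes at most

$$C\langle N\rangle\sup_{\mathbf p}\frac1V\sum_{\mathbf p'\in\mathcal S}w(\mathbf p-\mathbf p')\le C\Big(\frac{\Lambda_0^3}{\Lambda_1}+\Lambda_0\Lambda_1^3\Big)\langle N\rangle\le C\kappa^2t^4\langle N\rangle .\qquad\blacksquare$$

**Lemma 2.** *There is $C_1\ge5$ such that*

$$\ln Z_{\mathcal S}\le(1+o(1))Vn_Ae^{-x}+t^{-C_1}.\tag{9}$$

*Proof.* Replace every $u_{\mathbf q}$ by $\bar u=u+yUt$. This increases $Z_{\mathcal S}$. Call the resulting Hamiltonian $H'$.

*Step 1: suppressing collective fluctuations.* We use auxiliary fields, as in the approximating-Hamiltonian method [14]. Let $\Omega(h)$ be the grand potential of $H_h=H'-\sum h_iA_i$. Choose $h$ to minimize $\Omega(h)+|h|^2/2g$, with $g=\kappa t^4$. At the minimum,

$$h_i=g\langle A_i\rangle,\qquad -\partial_i^2\Omega\le1/g .$$

We also have $\sum\langle A_i\rangle^2\le C\Lambda_0\langle N\rangle$. Hence, in the Gibbs state of $H_h$, whose entropy we call $S$,

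$$\Omega(0)\ge\langle H'\rangle-TS-\frac g2\sum_i\langle A_i\rangle^2\ge\langle H'\rangle-TS-CtT\langle N\rangle.\tag{10}$$

Harris' inequality [15] states that

$${\rm Var}\,A_i\le-T\partial_i^2\Omega+\frac1{12T}\langle[A_i,[H_h,A_i]]\rangle .$$

To bound the commutator, regard $H_h$ as a sum or integral of products of at most four field operators. The products of their norms add up to at most $V\kappa^3t^{-C}$. Commuting a field with $A_i$ multiplies its norm by at most $CV^{-1/2}$. The double commutator therefore has norm at most $\kappa^3t^{-C}$, and so $D\le\kappa t^{-C}$.

The last term of Eq. (6), multiplied by $\bar u$, is then at most $CtT\langle N\rangle+Tt^{-C}$.

*Step 2: the remaining one-body problem.* Put $\xi'=\xi+(x-Ct)T$, which absorbs all errors proportional to $\langle N\rangle$. Let

$$\gamma_{\mathbf p\mathbf p'}=\langle c_{\mathbf p'}^\dagger c_{\mathbf p}\rangle,\qquad \alpha_{\mathbf p\mathbf p'}=\langle c_{\mathbf p'}c_{\mathbf p}\rangle,\qquad \Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\bar\gamma\end{pmatrix}.$$

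Apply the Schwarz inequality to each Fourier component of $\langle P\rangle$ and $n$, with weight $\xi'_{\mathbf p}+\xi'_{\mathbf p'}$. Using $4/(\xi'_{\mathbf p}+\xi'_{\mathbf p'})\le1/\xi'_{\mathbf p}+1/\xi'_{\mathbf p'}$, we find

$$\int\Big(|\langle P\rangle|^2+\frac{n^2}4\Big)\le\Big(\frac{1+C\Lambda_0}V\sum_{\mathcal S}\frac1{4\xi'_{\mathbf p}}\Big){\rm Tr}\,\xi'(\gamma^2+\alpha\alpha^\dagger).$$

By Eq. (4) and $y_0<x_0/2$, the prefactor is smaller than $1/\bar u$. The energy is therefore at least

$${\rm Tr}\,\xi'(\gamma-\gamma^2-\alpha\alpha^\dagger)-Tt^{-C}=\tfrac12{\rm Tr}\,(\xi'\oplus\xi')\Gamma(1-\Gamma)-Tt^{-C}.$$

Quasi-free states maximize the entropy at given $\Gamma$ [16]. Thus $S\le\frac12{\rm Tr}\,s(\Gamma)$, where $s$ is the binary entropy.

The function $F(E)=\min_{0\le z\le1}[Ez(1-z)-Ts(z)]$ is concave. Jensen's inequality in an eigenbasis of $\Gamma$ then gives

$$\Omega(0)\ge\sum_{\mathcal S}F(\xi'_{\mathbf p})-Tt^{-C}.$$

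It remains to bound $F$. By symmetry we may take $z\le1/2$, and we use $s(z)\le z(1-\ln z)$. The bracket in $F$ is nonnegative if $z\ge e^{1-E/2T}$. For smaller $z$ we have $E(1-z)\ge E-o(T)$. Hence $F(E)\ge-(1+o(1))Te^{-E/T}$, uniformly for $E\ge\kappa^2$. Summing over the shell proves Eq. (9). $\blacksquare$

### 2.4 Separation into atoms and rashbons

We now prove the Proposition. Passing to subsequences, we distinguish two cases.

Suppose first that $Vn_A\ge t^{-C_1-1}$. Since $Vn_R=O(t^{-9/2})$, the bosonic term of Eq. (3) is negligible. Lemma 2 gives the upper bound, and dropping the attraction gives the lower bound.

Suppose from now on that $Vn_A<t^{-C_1-1}$, and set $N_*=t^{-C_1-2}$. Choose a fixed $x'\in(2y_0,x_0)$. The sectors with $N>N_*$ contribute at most $e^{-(x-x')N_*}Z_{\mathcal S}(x')$, which tends to zero by Lemma 2. We may therefore restrict to $N\le N_*$, where we make three simplifications.

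1. We drop the terms with $|\mathbf q|>\Lambda_2=\kappa t^{-C_2}$. By Eq. (5), their norm is at most $C\kappa N_*^2\Lambda_0^2/\Lambda_2$. This is $o(tT)$ when $C_2$ is large.

2. We round each $\xi_{\mathbf p}$ down to a multiple of $tT$, and call the new kinetic energy $\bar K$. The error is at most $tTN$.

3. We sort the terms of $P_{\mathbf q}^\dagger$ by their rounded pair energy $E$, writing $P_{\mathbf q}^\dagger=\sum_Eg_{\mathbf qE}B_{\mathbf qE}^\dagger$. Here $g_{\mathbf qE}\ge0$, and the states $B_{\mathbf qE}^\dagger|0\rangle$ are orthonormal. There are $d\le t^{-C}$ labels $\alpha=(\mathbf q,E)$. We discard those with $g_\alpha\le\kappa$. This costs at most $C\kappa^2(\Lambda_0d)^{1/2}N_*^2=o(tT)$.

Up to an error $tT(N+1)$, the Hamiltonian without its $xTN$ term has become

$$\bar H=\bar K+\sum M_{\alpha\beta}B_\alpha^\dagger B_\beta,\qquad M_{\mathbf qE,\mathbf q'E'}=-\delta_{\mathbf q\mathbf q'}u_{\mathbf q}g_{\mathbf qE}g_{\mathbf qE'}.$$

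The pair wave function of $B_\alpha$ has at most one nonzero entry in each row and column. Each entry is bounded by $C/(g_\alpha\sqrt V)\le C\kappa^{1/2}$. Consequently,

$$[\bar K,B_\alpha^\dagger]=E_\alpha B_\alpha^\dagger,\qquad[B_\alpha,B_\beta^\dagger]=\delta_{\alpha\beta}+O(\kappa N).\tag{11}$$

We next introduce true bosons $b_\alpha$, with total number $N_b$, and apply the Fock–Tani transformation [17]:

$$\mathcal U=e^{\pi X/2},\qquad X=\sum_\alpha(b_\alpha^\dagger B_\alpha-B_\alpha^\dagger b_\alpha).$$

It conserves both $N+2N_b$ and $\bar K+\sum E_\alpha b_\alpha^\dagger b_\alpha$ exactly. On the subspace $N+2N_b\le N_*$, Eq. (11) gives

$$[b_\alpha,X]=B_\alpha,\qquad [B_\alpha,X]=-b_\alpha+O(\kappa t^{-C}).$$

Integrating these oscillator equations yields $\mathcal U^\dagger b_\alpha\mathcal U=B_\alpha+O(\kappa t^{-C})$. Define

$$H_{\rm id}=\bar K+\sum(E_\alpha\delta_{\alpha\beta}+M_{\alpha\beta})b_\alpha^\dagger b_\beta .$$

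Since $|M_{\alpha\beta}|\le C\kappa\Lambda_0$, we obtain on this subspace

$$\mathcal U^\dagger H_{\rm id}\,\mathcal U=\bar H+\sum E_\alpha b_\alpha^\dagger b_\alpha+O(\kappa^3t^{-C}).\tag{12}$$

The remainder is $o(T)$. The free bosons on the right have $E_\alpha\ge\kappa^2$, so they change the partition function by a factor $1+O(de^{-1/t})\to1$. Thus $\bar H$ and $H_{\rm id}$ have the same truncated partition function, up to a factor tending to one.

It remains to find the boson energies in $H_{\rm id}$. Each $\mathbf q$ block is a rank-one perturbation of a diagonal matrix. All its eigenvalues except the lowest are therefore at least $2\kappa^2-2tT$. An eigenvalue $z\le\kappa^2$ solves $u_{\mathbf q}\sum_Eg_{\mathbf qE}^2/(E-z)=1$.

To evaluate this sum, put $\mathbf p=\mathbf q/2+(1+k)\hat{\mathbf n}$. Then

$$\xi_{\mathbf p}+\xi_{\mathbf q-\mathbf p}=2k^2+\tfrac12(\mathbf q\cdot\hat{\mathbf n})^2+2\kappa^2+O(\Lambda_2^3),\qquad |a|^2=1+O(\Lambda_2).$$

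Integration over $k$ gives, uniformly for $z\le\kappa^2$,

$$U\sum_E\frac{g_{\mathbf qE}^2}{E-z}=\int_0^1\frac{\kappa\,dc}{\sqrt{\kappa^2-z/2+q^2c^2/4}}+O(t^2).\tag{13}$$

The shell truncation, the Riemann sum and the rounding each contribute $O(t^2)$. The other errors are $O(\kappa t^{-C})$.

The integral increases with $z$ and decreases with $q$. For $0<q\le\kappa$, the root is

$$z_{\mathbf q}=2\kappa^2\Big[1-\frac{(q/2\kappa)^2}{\sinh^2(q/2\kappa)}\Big]+O(tT)=\frac{q^2}6+O\Big(\frac{q^4}{\kappa^2}+tT\Big).\tag{14}$$

This reproduces the known weak-coupling mass $6m$ [4]. The remaining modes do not affect the leading order:

- For $q>\kappa$, all eigenvalues exceed a fixed positive multiple of $\kappa^2$. Together with the higher eigenvalues at $q\le\kappa$, they contribute $o(1)$ to $\ln Z$.
- At $q=0$, we find $z_0=-4yT+O(tT)$. Since $2x_0>4y_0$, this mode contributes $O(1)$.

Because $\ell\sqrt T\to\infty$, the remaining sums converge to integrals. The logarithm of the partition function of $H_{\rm id}+xT(N+2N_b)$ is therefore given by Eq. (3). Its truncation at $N_*$ is harmless, by the same comparison with $x'$ as above. The error $tTN$ only shifts $x$ by $t$. This proves the Proposition. $\blacksquare$

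### 2.5 Thermodynamic limit

We return to the full fields and use Fock-space localization [18]. For a function $0\le\theta\le1$, the localized state $\rho_\theta$ has the normal-ordered correlations of $\rho$, with each test function $f$ replaced by $\theta f$. If $\sum_i\theta_i^2=1$, then $S(\rho)\le\sum_iS(\rho_{\theta_i})$.

Let $\rho$ be translation invariant, with density $n$ and kinetic energy density $e_K$. Suppose that $|\nabla\theta|\le C\kappa$. Then

$$\langle N\rangle_\theta=n\!\int\!\theta^2,\qquad\langle K\rangle_\theta=e_K\!\int\!\theta^2+n\!\int\!|\nabla\theta|^2.\tag{15}$$

Translation invariance also gives $\|\psi(f)\Psi\|^2\le\|\hat f\|_\infty^2\,n$. In addition, $\|(\theta-\theta(\mathbf r))\chi_{\mathbf r}\|_2\le C\kappa$. Hence

$$\langle P^\dagger P\rangle_\theta^{1/2}=\theta^2\langle P^\dagger P\rangle^{1/2}+O(\kappa\sqrt n),\qquad\langle P\rangle_\theta=\theta^2\langle P\rangle+O(\kappa\sqrt n).\tag{16}$$

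We take $\theta$ supported in a box of side $\ell$, and equal to one except in a boundary layer of width $O(1/\kappa)$. This layer has volume fraction $O(t^2)$. Equations (15) and (16) then cause three changes:

- a relative change $O(t^2)$ of the coupling;
- an energy error $O(tTn\ell^3)$;
- a source error $Cj\sqrt{\kappa n}\,\ell^3\le[tTn+o(j^2/T)]\ell^3$.

**Upper bound.** Apply a partition of unity, made of translates of $\theta$, to the Gibbs state of Eq. (1). Regard each localized state as a state on the small periodic box. For $0<y<x_0/2$, completing the square gives

$$j\int(\Phi+\Phi^\dagger)\le yUt\,P_0^\dagger P_0+\frac{j^2\ell^3}{4yT}.$$

The variational principle now gives

$$\mathcal P\le(1+o(1))\Big[\frac T{\ell^3}\ln Z_\ell+\frac{j^2}{4yT}\Big],$$

where $Z_\ell$ has $u=U(1+Ct^2)$ and $x$ replaced by $x-Ct$. Apply the Proposition and then let $y\uparrow x_0/2$. This is the upper bound in Eq. (2).

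**Lower bound at $j=0$.** Let $\rho$ be a translation-invariant state on the small box. Choose $\theta$ to vanish near the boundary, with $\theta'=(1-\theta^2)^{1/2}$ also obeying the gradient bound. As a trial state, tile the large cube with copies of $\rho_\theta$. Different copies do not interact.

The entropy obeys

$$S(\rho_\theta)\ge S(\rho)-S(\rho_{\theta'}),\qquad TS(\rho_{\theta'})\le2\langle K\rangle_{\theta'}+T\ln{\rm Tr}\,e^{-2K/T}.$$

The last logarithm is $o(\ell^3n_A)$. By Eqs. (15) and (16), the grand potential per copy is therefore at most

$$\big\langle(1+Ct^2)K+(x+Ct)TN-(1-Ct^2)U\mathcal V\big\rangle_\rho-TS(\rho)+o(T\ell^3n_A).$$

Choose $\rho$ to minimize this expression. The Proposition applies at the temperature $T/(1+Ct^2)$, which changes $n_A$ and $n_R$ only by factors $1+o(1)$. This proves Eq. (2) at $j=0$.

**Lower bound at $j>0$.** Start from the Gibbs state on the large cube with $j=0$ and coupling $U(1-t^2)$. By convexity in $x$ and the result just proved, its density satisfies $n\le C(n_A+n_R)=o(\kappa t^4)$.

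Put $n_0=(j/2xT)^2=O(\kappa t^4)$. On the shell, apply the Bogoliubov rotation

$$c_{\mathbf p}\to(1-v_{\mathbf p}^2)^{1/2}c_{\mathbf p}+v_{\mathbf p}e^{i\vartheta_{\mathbf p}}c_{-\mathbf p}^\dagger,\qquad v_{\mathbf p}=\frac{(8\pi n_0\kappa^3)^{1/2}}{\xi_{\mathbf p}}.$$

The phases are chosen so that $a(\mathbf p,-\mathbf p)e^{i\vartheta_{-\mathbf p}}>0$. The entropy is unchanged. Up to factors $1+O(t^2)$, the density rises by at most $2n_0$, and the kinetic energy density rises by at most $4\kappa^2n_0$.

Normal ordering gives $\Phi\to\Phi+\varphi+\Phi_1$, with $\varphi=(1+O(t^2))\sqrt{n_0}$. Each term of $\Phi_1$ is $O(\kappa^{-1/2})$ times a product of two fields, at least one of which has norm $O(\sqrt{n_0})$. Hence $\|\Phi_1\Psi\|\le C\kappa^{-1/2}(n+n_0)$.

The initial state has $\langle\Phi\rangle=0$. The new interaction energy density is therefore at most

$$-4\kappa^2(1-t^2)\big(\langle\Phi^\dagger\Phi\rangle+\varphi^2\big)+C\kappa t^{-2}(n+n_0)^2 .$$

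The last term is $O(tT(n+n_0))$. The $\varphi^2$ term cancels the added kinetic energy to the same accuracy. The pressure thus increases by at least

$$2j\sqrt{n_0}-2xTn_0-o(T(n+n_0))=\frac{j^2}{2xT}-o(T(n+n_0)).$$

This completes the proof of the Theorem. $\blacksquare$

## 3 Phase diagram in the weak-coupling regime

We restore physical units and define

$$n_c(T)=n_A+2\zeta(3/2)\,n_R .$$

Consider a density $n$ with $n_c=O(n)$ and $n=O((m\lambda)^3\varepsilon t^4)$, and set $j=\eta T\sqrt n$. We use Bogoliubov quasi-averages: we take the limit of the Theorem first and let $\eta\downarrow0$ afterwards.

The pressure is convex in $x$, $j$ and $U$, so Eq. (2) may be differentiated. Changing $U$ to $U(1+yt)$ at fixed $\tilde\mu$ replaces $x$ by $x-2y$ in the two bosonic terms. It leaves the atomic term unchanged. Up to errors $o(n)$, we obtain

$$n=n_Ae^{-x}+2n_Rg_{3/2}(e^{-2x})+2\langle\Phi\rangle^2,$$

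$$2\langle\Phi\rangle^2=\frac{\eta^2n}{2x^2},\qquad 2\langle\Phi^\dagger\Phi\rangle=n-n_Ae^{-x}.$$

Now let $\eta\downarrow0$. If $n<n_c$, then $x$ stays positive and the order parameter vanishes. If $n\ge n_c$, then $x\to0$, and

$$\tilde\mu=-\frac{E_b}2+o(T),\qquad\frac{2\langle\Phi\rangle^2}n=1-\frac{n_c}n,\qquad\frac{2\langle\Phi^\dagger\Phi\rangle}n=1-\frac{n_A}n.\tag{17}$$

The transition therefore occurs at $n=n_c(T_c)$.

To express this in the usual variables, write $n=k_F^3/3\pi^2$ and $v_F=k_F/m$, and define

$$Y=k_F|a_s|\Big(\frac\lambda{v_F}\Big)^4,\qquad T_B=\frac{2\pi}3\,[6\pi^2\zeta(3/2)]^{-2/3}\,\varepsilon_F\simeq0.0727\,\varepsilon_F ,$$

where $\varepsilon_F=k_F^2/2m$. The equation for $T_c$ becomes

$$\boxed{\;1=\frac{3\sqrt\pi}2\,Y\sqrt{\frac{2T_c}{E_b}}\;e^{-E_b/2T_c}+\Big(\frac{T_c}{T_B}\Big)^{3/2}\;}\tag{18}$$

It is asymptotically exact when $\varepsilon\to0$ and $Y\to\infty$, provided $2T_c/E_b\ge\varepsilon^{\gamma_0}$. By Eq. (17), its second term is the fraction $f_B$ of atoms bound into rashbons at $T_c$.

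The first term of Eq. (18) alone equals one at $T=(1+o(1))E_b/(2\ln Y)$. It tends to zero at any fixed fraction of this temperature. Both terms increase with $T$, so

$$T_c=(1+o(1))\min\Big\{T_B,\ \frac{E_b}{2\ln Y}\Big\},\qquad f_B=\Big(\frac{T_c}{T_B}\Big)^{3/2}+o(1).\tag{19}$$

Since $E_b/2\varepsilon_F=k_F|a_s|\,Y$, the two temperatures in Eq. (19) cross, as $k_F|a_s|\to0$, at

$$\frac{\lambda_*}{v_F}=\Big[\frac{T_B}{\varepsilon_F}\ln\frac1{k_F|a_s|}\Big]^{1/4}(k_F|a_s|)^{-1/2}.\tag{20}$$

At fixed $\lambda/\lambda_*$, we obtain the limiting laws

$$\frac{T_c}{T_B}\to\min\Big\{1,\Big(\frac\lambda{\lambda_*}\Big)^4\Big\},\qquad f_B\to\min\Big\{1,\Big(\frac\lambda{\lambda_*}\Big)^6\Big\}.\tag{21}$$

The conditions of the Theorem hold whenever $Y\to\infty$ and $\lambda=O(\lambda_*)$. In that range $\varepsilon$ vanishes as a power of $k_F|a_s|$, while $2T_c/E_b$ vanishes at most logarithmically.

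Equation (21) shows that the boundary of the rashbon-BEC regime becomes sharp at weak coupling, with a kink in both $T_c$ and $f_B$. The resulting phase diagram is as follows.

| Spin-orbit coupling | $T_c$ | Bound fraction at $T_c$ |
|---|---|---|
| $v_F(k_F\lvert a_s\rvert)^{-1/4}\ll\lambda\ll\lambda_*$ | $E_b/(2\ln Y)$ | $0$ |
| $\lambda/\lambda_*$ fixed, below $1$ | $(\lambda/\lambda_*)^4\,T_B$ | $(\lambda/\lambda_*)^6$ |
| $\lambda/\lambda_*$ fixed, above $1$ | $T_B$ | $1$ |

In all three rows, $\tilde\mu(T_c)<0$, $T_c/2|\tilde\mu|\to0$, and the pair mass is $6m$. All three therefore satisfy the conditions used in Ref. [5]. In the first row, however, the gas at $T_c$ consists almost entirely of unbound atoms.

The cause is entropy. An atom can occupy any point near the sphere $|\mathbf p|=m\lambda$, whereas a thermal rashbon is confined near $\mathbf q=0$. Dissociation thus gains an entropy of about $\ln Y$ per atom, which compensates the binding energy even at $T\ll E_b$.

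In the first row, pairs form and condense together. At $T=T_c(1-s/\ln Y)$ with fixed $s>0$, Eq. (17) gives the same limit $1-e^{-s}$ for the bound fraction and the condensate fraction.

This does not contradict the numerical results of Ref. [8] at $(k_Fa_s)^{-1}=-1$ and $-2$, where the two scales of $\lambda$ are not separated. It shows that the rapid takeover by rashbons below $\tilde\mu=0$ does not persist at weak coupling.

## 4 Summary

We have derived the equation of state (2) of a Fermi gas with a spherical spin-orbit coupling from its many-body Hamiltonian, at weak attraction and for $T\ll E_b$. It determines $T_c$, the condensate fraction and the rashbon fraction to leading order. The rashbon-BEC regime begins at the coupling $\lambda_*$ of Eq. (20). This is parametrically larger than the coupling at which a negative chemical potential would already suggest a molecular gas.

The results are asymptotic, and they assume an interaction of fixed range. The order parameter is established with the source removed after the weak-coupling limit. We have not proved long-range order at a fixed nonzero coupling, and the unitary regime is outside the present analysis.
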